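# A short proof of ergodicity and asymptotic limits for classical and relativistic Langevin systems with singular forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Nguyen and Tao proved four theorems on Langevin particle systems with singular repulsion and multiplicative noise. For the classical model they obtained exponential mixing and the small-mass limit. For the relativistic model they obtained algebraic mixing and the Newtonian limit. We give a short proof of all four. A single Lyapunov function, built from the vector field $z\log(1+1/|z|)$, handles both models and every strength of singularity. The proof also shows that the relativistic system mixes exponentially for every speed of light, and that the Newtonian limit holds in all moments for any number of particles.

## 1. Introduction

### 1.1 The models

Let $n=Nd$ and $q=(q_1,\dots,q_N)\in\mathbb R^n$. Write $q_{ij}=q_i-q_j$, and likewise for other vectors. The potential energy is
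$$\Phi(q)=\sum_i U(q_i)+\sum_{i<j}G(q_{ij}).$$
It is defined on the connected open set $\mathcal O=\{q_i\ne q_j\text{ for }i\neq j\}$ if $d\ge2$, and on $\mathcal O=\{q_1<\dots<q_N\}$ if $d=1$. As in [DNT], we also allow the *pinned case*: $N=1$, $\Phi=U+G$, and $\mathcal O$ is a connected component of $\mathbb R^d\setminus\{0\}$.

We assume the following, with constants $a_i>0$ and $\lambda,\beta\ge1$.

**(U)** $U$ is smooth, $|\nabla U(x)|\le a_1(1+|x|^\lambda)$, and $x\cdot\nabla U(x)\ge a_2|x|^{\lambda+1}-a_3$.

**(G)** $G$ is even and smooth on $\mathbb R^d\setminus\{0\}$, $\nabla G$ is bounded on $\{|z|\ge1\}$, and
$$\nabla G(z)=-a_4\frac{z}{|z|^{\beta+1}}+o(|z|^{-\beta})\qquad(z\to0).$$

Put $H(q,p)=K(p)+\Phi(q)$ and $v=\nabla K(p)$. The process $X=(q,p)$ in $\mathbf X=\mathcal O\times\mathbb R^n$ solves
$$dq=v\,dt,\qquad dp=\big(-\nabla\Phi-Dv+\operatorname{div}_pD\big)\,dt+\sqrt{2D}\,dW. \tag{1}$$
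There are two choices of $K$ and of the block-diagonal matrix $D$.

**(C) Classical model, mass $m>0$.** Here $K=|p|^2/(2m)$ and $D=\operatorname{diag}(D_0(q_i))$. The symmetric matrix function $D_0$ is $C^1$ with locally Lipschitz derivative, and $0<\underline\gamma I\le D_0\le\overline\gamma I$.

**(R) Relativistic model, speed of light $\varepsilon^{-1/2}$.** Here
$$K=\sum_i\frac{\sqrt{1+\varepsilon|p_i|^2}-1}{\varepsilon},\qquad D=\operatorname{diag}\Big(\frac{I+\varepsilon\, p_i\otimes p_i}{\sqrt{1+\varepsilon|p_i|^2}}\Big).$$

Let $P_t$ be the transition semigroup, and let $\pi\propto e^{-H}dq\,dp$ be the Gibbs probability measure. For $V\ge1$ set
$$\mathcal W_V(\mu,\nu)=\sup_{|f|\le1+V}|\mu f-\nu f|.$$

**Theorem.** *Assume (U) and (G). Then (1) has a unique global strong solution from every point of $\mathbf X$, and the following hold.*

**(a) Ergodicity.** *In (C) for every $m>0$, and in (R) for every $\varepsilon>0$, $\pi$ is the unique invariant probability measure. There are a smooth $V\ge1$ and constants $C,c>0$ such that, for every probability measure $\mu$ with $\mu V<\infty$,*
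$$\mathcal W_V(\mu P_t,\pi)\le Ce^{-ct}\,\mathcal W_V(\mu,\pi),\qquad t\ge0.$$

**(b) Small-mass limit.** *In (C), assume $a_4+d>2$ if $\beta=1$, and put $M=D^{-1}$. For every $q(0)\in\mathcal O$, the equation*
$$dq=(-M\nabla\Phi+\operatorname{div}M)\,dt+\sqrt{2M}\,dW \tag{2}$$
*has a unique global solution in $\mathcal O$. Fix $v(0)$, and let $(q^m,p^m)$ solve (1) from $(q(0),mv(0))$. Then for every $T$, $\sup_{t\le T}|q^m(t)-q(t)|\to0$ in probability as $m\to0$.*

**(c) Newtonian limit.** *Let $X^\varepsilon$ solve (R), and let $X^0$ solve (C) with $m=1$ and $D=I$, from the same point. Then for all $T>0$ and $k\ge1$,*
$$\mathbb E\sup_{t\le T}|X^\varepsilon_t-X^0_t|^k\to0\qquad(\varepsilon\to0).$$

### 1.2 Previous results

For the classical model with constant friction and singular potentials, exponential ergodicity is due to Herzog and Mattingly [HM] and, for Coulomb gases, to Lu and Mattingly [LM]. Arnold and Toshpulatov [AT] proved exponential decay for one relativistic particle in a nonsingular potential. Duong and Nguyen [DN] proved algebraic mixing and the Newtonian limit for singular relativistic systems with additive noise.

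The small-mass limit with matrix friction was established in [HMVW]. It was extended in [HHV] to unbounded coefficients, assuming that the limit does not explode. See [B] for a recent approach by hypocoercivity.

For the two models above, the best results and the only proofs I know are Theorems 1.1–1.4 of Duong, Nguyen and Tao [DNT]. Their hypotheses imply ours, with $\beta=\beta_1$.

| Result in [DNT] | This paper |
|---|---|
| Theorem 1.1: exponential mixing in (C) | Part (a), without Hessian bounds on $U$ or $G$ |
| Theorem 1.2: small-mass limit, with $a_4+d>2\overline\gamma/\underline\gamma$ if $\beta=1$ | Part (b), with $a_4+d>2$ if $\beta=1$ |
| Theorem 1.3: rate $(1+t)^{-r}$ in (R), for $\varepsilon<\varepsilon^*(r)$, with $1<\beta\le2$ if $N\ge2$ | Part (a): exponential rate for all $\varepsilon>0$ and $\beta\ge1$ |
| Theorem 1.4: Newtonian limit, in moments if $N=1$ and in probability if $N\ge2$ | Part (c): all moments for all $N$ |

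The overdamped equation is printed in [DNT] with $\nabla G(q_j-q_i)$ and $-\operatorname{div}D^{-1}$. Both signs must be reversed. The corrected equation is (2), which agrees with the general formula in [HMVW, HHV].

### 1.3 What is new in the proof

The proof in [DNT] constructs three Lyapunov functions. The last is cubic in $H$ and needs a case analysis with several tuned parameters. That proof also uses many-body inequalities from earlier papers, Hörmander's theorem, a control problem, the support theorem, geometric and subgeometric Harris theorems, and the main theorem of [HMVW]. We use none of these.

The main new ingredient is Lemma 1. Lyapunov functions of the form $\exp(aH+p\cdot b(q))$ go back to Wu [Wu]. Lu and Mattingly [LM] build $b$ from the field $z/|z|$. The singular part of its derivative has a favourable sign when $v_{ij}$ is a positive multiple of $p_{ij}$, which fails for relativistic particles. We use $z\log(1+1/|z|)$ instead. The singular part of its derivative is a multiple of the identity, so we need only $p_{ij}\cdot v_{ij}\ge0$. This is convexity of the kinetic energy.

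The remaining steps adapt known ideas and are proved in full:

- coupling by change of measure with a singular drift [Wa, GW];
- compactness of the semigroup from a strong Lyapunov bound [RT], with the standard use of connectedness for strong Feller kernels;
- localization [HHV] and the matrix Lyapunov equation [HMVW] for the limits;
- a capacity estimate of the kind standard for Dirichlet forms, to exclude collisions in (2).

Besides basic stochastic calculus, Sard's theorem and the spectral theory of compact operators, we quote two textbook facts.

**(F1)** (Echeverría; [EK, Theorem 4.9.17].) Suppose an SDE with locally Lipschitz coefficients on an open set does not explode, and let $L$ be its generator. A probability measure $\pi$ with $\pi(Lf)=0$ for all $f\in C_c^\infty$ is invariant.

**(F2)** ([GT, Theorems 6.14 and 9.20].) Let $\mathcal A=\sum a_{\alpha\kappa}\partial_\alpha\partial_\kappa+\sum b_\alpha\partial_\alpha$ be uniformly elliptic, with Lipschitz coefficients, on a smooth bounded open set $O$. The problem $\mathcal Au=u$, $u|_{\partial O}=1$ has a solution in $C^2(\overline O)$. If $u\ge0$ and $\mathcal Au\ge0$ on a ball $B$ centred at $x$, then $u(x)\le C\|u\|_{L^2(B)}$, where $C$ depends only on $B$ and the coefficients on $B$.

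Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on $m$ or $\varepsilon$, except in Section 6. A function is *proper* if its sublevel sets are compact in its domain.

## 2. The energy

Integrating (U) and (G) along rays gives
$$U(x)\ge c|x|^{\lambda+1}-C,\qquad G(z)\ge\theta\log_+\frac1{|z|}-C_\theta(1+|z|). \tag{3}$$
Here $\theta$ is any number in $(0,a_4)$ if $\beta=1$, and any positive number if $\beta>1$. Hence $\Phi$ and $H$ are proper, and $e^{-sH}$ is integrable for all $s>0$. After adding a constant to $U$, we may assume $\Phi\ge c|q|^{\lambda+1}$.

The generator of (1) is
$$Lf=v\cdot\nabla_qf-(\nabla\Phi+Dv)\cdot\nabla_pf+\operatorname{div}_p(D\nabla_pf).$$
With $\mathcal E=v\cdot Dv$, we have
$$LH=-\mathcal E+\operatorname{div}_p(Dv),\qquad Le^F=e^F\,(LF+\nabla_pF\cdot D\nabla_pF). \tag{4}$$
Both models satisfy
$$\operatorname{div}_p(Dv)\le C_0,\qquad |p|+|p||v|+|Dv|+\|D\|+|\operatorname{div}_pD|\le C(1+\mathcal E). \tag{5}$$
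In (C) this is immediate, with $C_0=n\overline\gamma/m$. In (R), $v$ is bounded, $Dv=p$, $\operatorname{div}_pD=\varepsilon d\,v$ and $\|D\|\le C(1+|p|)$. Thus $\mathcal E=p\cdot v\ge c|p|-C$, and (5) holds with $C_0=n$.

The coefficients of (1) are locally Lipschitz. By (4) and (5), $e^{H(X_t)-C_0t}$ is a positive local supermartingale up to the explosion time. Stopping when $H$ reaches $h$ gives
$$\mathbb P_x\Big(\sup_{t\le T}H(X_t)\ge h\Big)\le e^{H(x)+C_0T-h}. \tag{6}$$
Since $H$ is proper, the solution is global. Finally,
$$e^{-H}Lf=\operatorname{div}_q(e^{-H}fv)+\operatorname{div}_p\big(e^{-H}(D\nabla_pf-f\nabla\Phi)\big),$$
so $\pi$ is invariant by (F1).

## 3. One Lyapunov function

Put
$$\ell(r)=\log(1+1/r),\qquad\phi(z)=\ell(|z|)\,z,\qquad\psi(z)=\frac z{\sqrt{1+|z|^2}},$$
with $\phi(0)=0$. Fix $A>Na_1/a_2$ and define a smooth vector field on $\mathcal O$ by
$$b_i(q)=A\psi(q_i)-\sum_{k=1}^N\phi(q_i-q_k).$$
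In the pinned case put $b(q)=A\psi(q)-\phi(q)$.

**Lemma 1.** *The field $b$ is bounded, $v\cdot\nabla_q(p\cdot b)\le C|p||v|$, and $b\cdot\nabla\Phi$ is proper on $\mathcal O$.*

*Proof.* In the pinned case there is a single "pair" below, for which $q_{ij},p_{ij},v_{ij},b_{ij}$ are to be read as $q,p,v,b$.

Since $\frac1{1+r}\le\ell(r)\le\frac1r$, we have $|\phi|\le1$, so $b$ is bounded. Moreover, for $r=|z|>0$,
$$\nabla\phi(z)=\ell(r)I-\frac1{1+r}\,\frac{z\otimes z}{r^2},\qquad 0\le\nabla\phi(z)\le\ell(r)I. \tag{7}$$
Integrate (7) along a segment $[x,y]$ of length $r$. A point of the segment at distance $s$ from its point nearest the origin has norm at least $s$. Since $\ell$ is decreasing,
$$(\phi(x)-\phi(y))\cdot(x-y)\ge0,\qquad|\phi(x)-\phi(y)|\le2\int_0^r\ell\le2r(1+\ell(r)). \tag{8}$$

As $\phi$ is odd, $p\cdot b=A\sum_ip_i\cdot\psi(q_i)-\sum_{i<j}p_{ij}\cdot\phi(q_{ij})$. The map $\psi$ is $1$-Lipschitz, so (7) gives
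$$v\cdot\nabla_q(p\cdot b)\le C|p||v|-\sum_{i<j}\ell(|q_{ij}|)\,p_{ij}\cdot v_{ij}.$$
The one-particle kinetic energy is convex, so $p_{ij}\cdot v_{ij}\ge0$. This proves the second claim.

For the third, write
$$b\cdot\nabla\Phi=\sum_ib_i\cdot\nabla U(q_i)+\sum_{i<j}b_{ij}\cdot\nabla G(q_{ij}).$$
By (U) and the choice of $A$,
$$b_i\cdot\nabla U(q_i)\ge A\,\frac{a_2|q_i|^{\lambda+1}-a_3}{\sqrt{1+|q_i|^2}}-Na_1(1+|q_i|^\lambda)\ge c|q_i|^\lambda-C.$$
For a pair at distance $r=|q_{ij}|$, apply (8) to each difference $\phi(q_i-q_k)-\phi(q_j-q_k)$. The difference with $k=j$ equals $\phi(q_{ij})$, so
$$-q_{ij}\cdot b_{ij}\ge(\ell(r)-A)r^2,\qquad|b_{ij}|\le Cr(1+\ell(r)).$$
By (G), there is $r_0>0$, independent of the configuration, such that for $r\le r_0$,
$$b_{ij}\cdot\nabla G(q_{ij})\ge\big[a_4(\ell(r)-A)-o(1)(1+\ell(r))\big]r^{1-\beta}\ge\tfrac12a_4\,\ell(r)\,r^{1-\beta}. \tag{9}$$
This tends to infinity as $r\to0$. For $r\ge r_0$ the pair term is bounded. Hence $b\cdot\nabla\Phi$ is proper. ∎

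Now set
$$V=e^F,\qquad F=1+\tfrac14H+\delta\,p\cdot b.$$
Since $|p\cdot b|\le C(1+H)$, for small $\delta>0$ we have $H/5\le F\le2+H/3$. Thus $V\ge1$ is proper and $V\in L^2(\pi)$.

We have $\nabla_pF=\frac14v+\delta b$. By (4), (5) and Lemma 1,
$$\begin{aligned}\frac{LV}V&=-\tfrac3{16}\mathcal E+\tfrac14\operatorname{div}_p(Dv)-\delta\,b\cdot\nabla\Phi\\&\quad+\delta\Big[v\cdot\nabla_q(p\cdot b)+b\cdot\big(\operatorname{div}_pD-\tfrac12Dv+\delta Db\big)\Big]\\&\le-\big(\tfrac3{16}-C\delta\big)\mathcal E-\delta\,b\cdot\nabla\Phi+C.\end{aligned}$$
Fix $\delta$ so small that also $C\delta<3/16$. Then $-LV/V$ is proper, so $LV+\kappa V$ is bounded above for every $\kappa>0$. Itô's formula and Fatou's lemma give
$$P_tV\le e^{-\kappa t}V+C_\kappa\qquad\text{for all }\kappa>0,\ t\ge0. \tag{10}$$

## 4. Continuity of the transition kernel

**Lemma 2.** *For $t>0$, the map $x\mapsto P_t(x,\cdot)$ is continuous in total variation.*

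*Proof.* The map $p\mapsto v$ is a smooth diffeomorphism onto an open set. In the coordinates $X=(q,v)$, equation (1) reads
$$dq=v\,dt,\qquad dv=a(X)\,dt+\sigma(X)\,dW, \tag{11}$$
where $a,\sigma$ are locally Lipschitz and $\sigma=\nabla^2K\sqrt{2D}$ is invertible.

Fix $x$ and a small closed ball $B$ centred at $x$. Compose $a$ and $\sigma$ with the nearest-point projection onto $B$. This makes $a,\sigma,\sigma^{-1}$ bounded and Lipschitz on $\mathbb R^{2n}$, and does not change the process until it leaves $B$. The probability of leaving before time $T$ tends to $0$ as $T\to0$, uniformly for starting points near $x$. Also, $\|P_t(x,\cdot)-P_t(x',\cdot)\|_{TV}$ is nonincreasing in $t$. It therefore suffices to prove continuity at $x$ for the modified equation, at each time $T\in(0,1]$.

Let $X$ start at $x$. On $[0,T)$, let $X'=(q',v')$ start at $x'$ and solve (11) with an extra drift $u\,dt$ in the second equation, where
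$$y=\frac{q'-q}{T-t},\qquad w=v'-v+2y,\qquad u=\frac{y-3w}{T-t}.$$
Direct substitution gives
$$dy=\frac{w-y}{T-t}\,dt,\qquad dw=-\frac{w+y}{T-t}\,dt+(a(X')-a(X))\,dt+(\sigma(X')-\sigma(X))\,dW.$$
Put $\rho(t)=\mathbb E(|y|^2+|w|^2)$. Since $|X'-X|^2\le C(|y|^2+|w|^2)$, Itô's formula gives $\dot\rho\le(C-\frac2{T-t})\rho$. Therefore
$$\rho(t)\le C_T(T-t)^2|x-x'|^2.$$
Thus $X'_t-X_t\to0$ in $L^2$ as $t\uparrow T$, and $h=\sigma(X')^{-1}u$ satisfies $\mathbb E\int_0^T|h|^2dt\le C_T|x-x'|^2$.

Let $\eta=|x-x'|$. Let $\zeta$ be the first time that $\int_0^t|h|^2ds$ reaches $\eta$, or $T$ if there is none. Then $\mathbb P(\zeta<T)\le C_T\eta$. By Girsanov's theorem, $W''_t=W_t+\int_0^{t\wedge\zeta}h\,ds$ is a Brownian motion under $\mathcal Z\,d\mathbb P$, where
$$\mathcal Z=\exp\Big(-\int_0^\zeta h\cdot dW-\frac12\int_0^\zeta|h|^2ds\Big),\qquad\mathbb E\mathcal Z^2\le e^\eta.$$
Let $X''$ solve (11) from $x'$, driven by $W''$. On $\{\zeta=T\}$ it equals $X'$ on $[0,T)$, so $X''_T=X_T$ there. Hence for $|f|\le1$,
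$$|P_Tf(x')-P_Tf(x)|=\big|\mathbb E[\mathcal Zf(X''_T)-f(X_T)]\big|\le\sqrt{e^\eta-1}+2C_T\eta.$$
This tends to $0$ as $x'\to x$. ∎

## 5. Proof of (a)

Let $\mathcal B$ be the Banach space of complex Borel functions with norm $\|f\|=\sup|f|/V$. By (10), the operators $P_t$ are uniformly bounded on $\mathcal B$.

*Step 1: $P_2$ is compact.* Let $\eta>0$ and $\|f\|\le1$. By (10), $|P_1f|\le\eta V+C_\eta$, so we can write
$$P_1f=g_1+g_2,\qquad|g_1|\le C_\eta,\quad|g_2|\le\eta V.$$
As $f$ varies, the functions $P_1g_1$ are uniformly bounded, and they are equicontinuous by Lemma 2. Since $V$ is proper, the Arzelà–Ascoli theorem shows that they form a totally bounded subset of $\mathcal B$. Also $\|P_1g_2\|\le C\eta$. As $\eta$ is arbitrary, $P_2$ is compact and its range consists of continuous functions.

*Step 2: $P_2$ has spectral radius less than $1$ on the closed invariant subspace $\{\pi f=0\}$.* Otherwise, compactness gives a continuous $f\neq0$ in $\mathcal B$ with $\pi f=0$ and $P_2f=\omega f$, where $|\omega|\ge1$. Since $f\in L^2(\pi)$, stationarity gives
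$$\mathbb E_\pi|f(X_2)-\omega f(X_0)|^2=(1-|\omega|^2)\,\pi(|f|^2)\le0.$$
So $f(X_2)=\omega f(X_0)$ almost surely. Consequently, for every Borel set $S\subset\mathbb C$,
$$P_2\mathbf 1_{\{f\in\omega S\}}=\mathbf 1_{\{f\in S\}}\qquad\pi\text{-a.e.}$$
The left side is continuous and $\pi$ has full support, so the left side takes only the values $0$ and $1$. Since $\mathbf X$ is connected, it is constant. Hence $\pi(f\in S)\in\{0,1\}$ for every $S$. So the continuous function $f$ is constant, and $f=\pi f=0$, a contradiction.

*Step 3: conclusion.* The spectral radius formula and the semigroup property give
$$\|P_tf-\pi f\|\le Ce^{-ct}\|f\|. \tag{12}$$
Since $(\mu P_t-\pi)f=(\mu-\pi)(P_tf-\pi f)$ and $V\le1+V\le2V$, the estimate in (a) follows. If $\mu$ is any invariant probability measure and $f$ is bounded, dominated convergence gives $\mu f=\mu(P_tf)\to\pi f$. Thus $\mu=\pi$. ∎

## 6. The two limits

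Both limits follow from one localization argument.

**Lemma 3.** *Let $a,\sigma$ be locally Lipschitz on an open set $\Omega$, and let $Z$ be a global solution in $\Omega$ of $dZ=a(Z)\,dt+\sigma(Z)\,dW$, $Z_0=z$. Let $Z^\nu$ be continuous adapted processes in $\Omega$, with $Z_0^\nu=z$ and*
$$Z^\nu_t=z+\int_0^ta(Z^\nu)\,ds+\int_0^t\sigma(Z^\nu)\,dW+R^\nu_t.$$
*Suppose that $\mathbb E\sup_{t\le T\wedge\tau}|R^\nu_t|^2\to0$ as $\nu\to0$, whenever $\tau$ is the exit time of $Z^\nu$ from a fixed compact subset of $\Omega$. Then $\sup_{t\le T}|Z^\nu_t-Z_t|\to0$ in probability.*

*Proof.* Fix a compact $\mathcal K\subset\Omega$ containing $z$. Take $\xi>0$ so small that the closed $\xi$-neighbourhood of $\mathcal K$ lies in $\Omega$. Let $\zeta$ be the minimum of $T$, the exit time of $Z$ from $\mathcal K$, and the first time that $|Z^\nu-Z|=\xi$. Up to time $\zeta$, both processes lie in that neighbourhood, where $a,\sigma$ are Lipschitz. The inequalities of Doob and Gronwall give
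$$\mathbb E\sup_{t\le\zeta}|Z_t^\nu-Z_t|^2\le C\,\mathbb E\sup_{t\le\zeta}|R_t^\nu|^2\to0.$$
Hence, for all small $\xi$ and therefore for all $\xi>0$,
$$\limsup_{\nu\to0}\mathbb P\Big(\sup_{t\le T}|Z_t^\nu-Z_t|\ge\xi\Big)\le\mathbb P\big(Z([0,T])\not\subset\mathcal K\big).$$
Let $\mathcal K$ exhaust $\Omega$. ∎

### 6.1 Proof of (c)

As $\varepsilon\to0$, the coefficients of (R) converge locally uniformly to those of the equation for $X^0$. Lemma 3 therefore gives convergence in probability.

For $0\le\varepsilon\le1$, estimate (6) holds with $C_0=n$, and $|p|-N\le K(p)\le|p|^2/2$. Thus the initial energies are bounded, and $|X^\varepsilon|\le C(1+H(X^\varepsilon))$ uniformly in $\varepsilon$. By (6), the variables $\sup_{t\le T}|X_t^\varepsilon|$ have exponential tails, uniformly in $\varepsilon\in[0,1]$. Uniform integrability gives convergence of all moments. ∎

### 6.2 Proof of (b)

*Step 1: equation (2) does not explode.* By hypothesis we may take $\theta>2\beta-d$ in (3). Then
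$$(\Phi^2+|\nabla\Phi|^2)\,e^{-\Phi}\le Ce^{-c|q|^2}\Big(1+\sum_{i<j}|q_{ij}|^{\theta-2\beta}\Big), \tag{13}$$
and the right side is integrable.

The generator of (2) is $\mathcal A=e^\Phi\operatorname{div}(e^{-\Phi}M\nabla\,\cdot\,)$, and its coefficients are locally Lipschitz. Let $k\to\infty$ through regular values of $\Phi$, which exist by Sard's theorem. Let $\tau_k$ be the exit time from $O_k=\{\Phi<k\}$.

By (F2), we can solve $\mathcal Au_k=u_k$ in $O_k$ with $u_k=1$ on $\partial O_k$. Itô's formula gives $u_k(q)=\mathbb E_qe^{-\tau_k}$. Integration by parts shows that $u_k$ minimizes
$$J(u)=\int_{O_k}(u^2+\nabla u\cdot M\nabla u)\,e^{-\Phi}\,dq$$
among functions in $C^1(\overline{O_k})$ with boundary value $1$. By (13), $J(u_k)\le J(\Phi/k)\le C/k^2$. The local bound in (F2) now gives $\mathbb E_qe^{-\tau_k}\to0$ for every $q\in\mathcal O$. Hence $\tau_k\uparrow\infty$ almost surely.

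*Step 2: the momentum is small.* Let $m\le1$ and write $(q,p)$ for $(q^m,p^m)$. Let $\tau$ be the minimum of $T$ and the exit time of $q$ from a fixed compact subset of $\mathcal O$. Before $\tau$, and for $k\in\{2,4,6\}$, the Itô drift of $|p|^k$ is at most
$$-\frac{k\underline\gamma}m|p|^k+C|p|^{k-1}+C|p|^{k-2}\le-\frac{\underline\gamma}m|p|^k+Cm^{k/2-1}.$$
Recall that $p(0)=mv(0)$. Applying Itô's formula to $e^{\underline\gamma t/m}|p|^k$, stopped at $\tau$, gives
$$\mathbb E\big[|p(t)|^k\mathbf 1_{t\le\tau}\big]\le Cm^{k/2}. \tag{14}$$
The drift bound for $k=4$ and the Burkholder–Davis–Gundy inequality then give
$$\mathbb E\sup_{t\le\tau}|p|^4\le Cm+C\Big(\mathbb E\int_0^\tau|p|^6dt\Big)^{1/2}\le Cm. \tag{15}$$

*Step 3: the limiting drift.* The path $q$ is $C^1$, so
$$d(q+Mp)=(-M\nabla\Phi+\dot Mp)\,dt+\sqrt{2M}\,dW, \tag{16}$$
where a dot denotes the time derivative along $q$. For each coordinate $\alpha\in\{1,\dots,n\}$, let $S_\alpha(q)$ be the symmetric part of the matrix $(\partial_kM_{\alpha j})_{j,k}$. Then
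$$(\dot Mp)_\alpha=\frac1m\,p\cdot S_\alpha p,\qquad\operatorname{tr}S_\alpha=(\operatorname{div}M)_\alpha.$$
Let $Y_\alpha(q)$ be the symmetric solution of $DY_\alpha+Y_\alpha D=S_\alpha$. The linear map $Y\mapsto DY+YD$ is positive definite, so $Y_\alpha$ exists and is locally Lipschitz. Also $2\operatorname{tr}(DY_\alpha)=\operatorname{tr}S_\alpha$. Itô's product rule gives
$$d(p\cdot Y_\alpha p)=\Big(\operatorname{tr}S_\alpha-\frac1mp\cdot S_\alpha p+p\cdot\dot Y_\alpha p-2\nabla\Phi\cdot Y_\alpha p\Big)dt+2Y_\alpha p\cdot\sqrt{2D}\,dW.$$
Add this to coordinate $\alpha$ of (16). The terms $\frac1mp\cdot S_\alpha p$ cancel, so $q$ satisfies the integral form of (2) with remainder
$$R_\alpha(t)=-\big[(Mp)_\alpha+p\cdot Y_\alpha p\big]_0^t+\int_0^t\big(p\cdot\dot Y_\alpha p-2\nabla\Phi\cdot Y_\alpha p\big)ds+2\int_0^tY_\alpha p\cdot\sqrt{2D}\,dW.$$
Before $\tau$ we have $\|\dot Y_\alpha\|\le C|p|/m$. By (14) and (15),
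$$\mathbb E\sup_{t\le\tau}|R|^2\le C\,\mathbb E\sup_{t\le\tau}(|p|^2+|p|^4)+C\,\mathbb E\int_0^\tau\Big(\frac{|p|^6}{m^2}+|p|^2\Big)dt\le C\sqrt m.$$
Lemma 3 completes the proof of (b), and of the Theorem. ∎

## 7. Two remarks on the weight

Theorems 1.1 and 1.3 of [DNT] assert only that some weight exists, so part (a) implies them as stated. The Lyapunov functions constructed there grow polynomially in $H$, whereas ours grows exponentially.

**In (C), part (a) also holds with the weight $1+H$.** Define $\tilde b$ like $b$, with $A\psi(q_i)$ replaced by $q_i$. The proof of Lemma 1 still gives $v\cdot\nabla_q(p\cdot\tilde b)\le C|p||v|$ and (9). Now the confining terms are at least $c|q_i|^{\lambda+1}-C$, and the pair terms with $r\ge r_0$ are $O(1+|q|)$. Since
$$G(z)\le C\big(1+|z|+\ell(|z|)|z|^{1-\beta}\big),$$
we get $\tilde b\cdot\nabla\Phi\ge c\Phi-C$.

Recall that $|q|^2\le C(1+\Phi)$. For small $\delta$, the function $\tilde V=H+\delta\,p\cdot\tilde b+C$ is therefore comparable to $1+H$, and
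$$L\tilde V\le-(c-C\delta)|p|^2-c\delta\Phi+C\delta(1+|q|)|p|+C\le-c'\tilde V+C.$$
For $|f|\le\tilde V$, split $P_sf=g_1+g_2$ with $|g_1|\le C$ and $|g_2|\le e^{-c's}\tilde V$. By (12),
$$|P_{t+s}f-\pi f|\le C\min(1,e^{-ct}V)+Ce^{-c's}\tilde V.$$
As $\tilde V$ is proper and $V$ is locally bounded, the right side is at most $\tilde V/2$ for large $s,t$. Iterating gives (12) with the weight $\tilde V$.

**In (R), no weight comparable to a power of $1+H$ can work.** Suppose $V\asymp(1+H)^k$ with $k>0$. Start from $x_s=(sq,0)$, where $0\ne q\in\mathcal O$ and $s\to\infty$. Speeds are bounded, so for each fixed $t$ we have $|q(t)|\ge s|q|/2$ once $s$ is large. Hence $P_tV(x_s)\ge cV(x_s)\to\infty$, with $c$ independent of $t$. Taking $\mu=\delta_{x_s}$ rules out every bound $\mathcal W_V(\mu P_t,\pi)\le g(t)\,\mathcal W_V(\mu,\pi)$ with $g(t)\to0$. In particular, the inequality printed in [DNT, Theorem 1.3] holds with our weight, but cannot hold with those polynomial weights.

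## References

[AT] A. Arnold, G. Toshpulatov, *Trend to equilibrium and hypoelliptic regularity for the relativistic Fokker–Planck equation*, arXiv:2406.15139.

[B] N. Blassel, *Overdamped limits for Langevin dynamics with position-dependent coefficients via $L^2$-hypocoercivity*, arXiv:2602.16924.

[DN] M. H. Duong, H. D. Nguyen, *Trend to equilibrium and Newtonian limit for the relativistic Langevin equation with singular potentials*, arXiv:2409.05645.

[DNT] M. H. Duong, H. D. Nguyen, W. Tao, *Ergodicity and asymptotic limits for Langevin interacting systems with singular forces and multiplicative noises*, arXiv:2601.04974.

[EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GW] A. Guillin, F.-Y. Wang, *Degenerate Fokker–Planck equations: Bismut formula, gradient estimate and Harnack inequality*, J. Differential Equations 253 (2012).

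[HHV] D. P. Herzog, S. Hottovy, G. Volpe, *The small-mass limit for Langevin dynamics with unbounded coefficients and positive friction*, arXiv:1510.04187.

[HM] D. P. Herzog, J. C. Mattingly, *Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials*, arXiv:1711.02250.

[HMVW] S. Hottovy, A. McDaniel, G. Volpe, J. Wehr, *The Smoluchowski–Kramers limit of stochastic differential equations with arbitrary state-dependent friction*, arXiv:1404.2330.

[LM] Y. Lu, J. C. Mattingly, *Geometric ergodicity of Langevin dynamics with Coulomb interactions*, arXiv:1902.00602.

[RT] L. Rey-Bellet, L. E. Thomas, *Exponential convergence to non-equilibrium stationary states in classical statistical mechanics*, Comm. Math. Phys. 225 (2002).

[Wa] F.-Y. Wang, *Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds*, Ann. Probab. 39 (2011).

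[Wu] L. Wu, *Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems*, Stochastic Process. Appl. 91 (2001).
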